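\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[english]{babel}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\mathsf a}
\newcommand{\pd}{\mathsf d}
\newcommand{\pe}{\mathsf e}
\newcommand{\alt}{\omega^{\rm alt}}
\newenvironment{pf}[1]{\par\noindent{\bf #1:}\\}{\hfill$\diamond$\par\medskip}

\begin{document}

\title{{\bf Gibbs--non-Gibbs Thresholds for the Decimated Dyson-Ising Ferromagnet}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract:}
\end{center}
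We consider the Ising chain with couplings $|i-j|^{-\alpha}$, $1<\alpha\le 2$, and its decimation to $b\Z$. For $b=2$ and zero field we find all temperatures at which the decimated measures are Gibbsian: the condition is $\beta\le 2^\alpha\beta_c$ if $\alpha<2$, and $\beta<4\beta_c$ if $\alpha=2$. For every spacing $b$ we prove Gibbsianness up to a point strictly inside the coexistence region, and non-Gibbsianness beyond a finite inverse temperature which tends to $\beta_c$ as $b\to\infty$. Thus, in zero field, some decimation is non-Gibbsian if and only if $\beta>\beta_c$. Beyond these thresholds non-Gibbsianness also holds in a weak external field, where the original model has a unique Gibbs measure. All results include the borderline decay $\alpha=2$.

\section{Introduction}

This paper is about the effect of decimation on {\em Dyson models}, the one-dimensional Ising ferromagnets with couplings $|i-j|^{-\alpha}$, $1<\alpha\le2$. These models order above a finite inverse temperature $\beta_c$. Van Enter and Le Ny \cite{ELN} showed that, in zero field, the law of the even spins is not a Gibbs measure at low temperature. Their argument covers $\beta>2^\alpha\beta_c$, see also \cite{BEEKLR}. It rests on a cancellation: alternating even spins exert no field on the odd ones. They left open the intermediate temperatures, the decimation to $b\Z$ for $b\ge3$, and the case of a weak external field, for which they suggested using random-field results valid in part of the range of $\alpha$. In the last two cases the cancellation is lost.

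Here we treat these three questions for all $1<\alpha\le2$. We show that $2^\alpha\beta_c$ is the exact threshold for $b=2$, and decide what happens at that point. We prove non-Gibbsianness for every $b$, in zero or weak field, in a range of temperatures which exhausts $\{\beta>\beta_c\}$ as $b$ grows. For nearest-neighbour models, non-Gibbsianness at low temperature is the subject of \cite{VEFS}, and Gibbsianness near the critical point that of \cite{HK}. To come arbitrarily close to $\beta_c$ we replace low-temperature contour methods by reflection positivity and a multi-scale argument.

Section 2 fixes the notation and lists the known results that we use. In Section 3 we define the decimations, state the main theorem and prove it. Section 4 contains comments and the questions which remain open.

\section{Gibbs Measures and Dyson Models: Background}

\subsection{Specifications and Quasilocality}

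We use the DLR formalism \cite{HOG,VEFS} on $\Omega=\{-1,+1\}^\Z$, with its product topology and its coordinatewise order. A probability measure is called {\em Gibbsian} if it is consistent with a non-null and quasilocal specification. This means that its conditional probabilities, given the outside of a finite set, have strictly positive continuous versions. A configuration is {\em bad} if, for some such conditional probability, no version is continuous there. A measure with a bad configuration is not Gibbsian.

\subsection{Dyson-Ising Models}

Throughout, $1<\alpha\le2$, $J(r)=r^{-\alpha}$ and $\hat J=2\sum_{r\ge1}J(r)$. We write $\gamma_\La(\cdot|\xi)$ for the Gibbs specification at inverse temperature $\beta$ of the formal Hamiltonian
$$
H(\si)=-\sum_{x<y}J(y-x)\si_x\si_y-h\sum_x\si_x .
$$
For $h=0$ let $\mu^+$ be the plus measure, $M=M(\beta)=\mu^+[\si_0]$, and $\beta_c=\inf\{\beta:M(\beta)>0\}$. Besides the FKG and Griffiths inequalities we use the following facts.

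\begin{proposition}\label{known}:
\begin{enumerate}
\item $0<\beta_c<\infty$ {\rm \cite{Dys,FS}}.
\item If $\alpha<2$ then $M(\beta_c)=0$ {\rm \cite{ADS}}. If $\alpha=2$ then, in our normalisation, $2\beta_cM(\beta_c)^2\ge1$ {\rm \cite{ACCN}}, so that $2\beta M(\beta)^2>1$ for $\beta>\beta_c$.
\item $M$ is continuous on $(\beta_c,\infty)$. For $h=0$, the two-point functions with free boundary conditions converge to those of $\mu^+$ {\rm \cite[Proposition 1 and Corollary 1]{Rao}}.
\item A periodic Ising ferromagnet with summable couplings, in a periodic and strictly positive field, has a unique Gibbs measure (Lee-Yang and FKG, see {\rm \cite{Rue}}).
\item {\rm (Ding, Song and Sun \cite[Theorem 1.1]{DSS}.)} For a finite Ising ferromagnet let $\langle\cdot\rangle_g$ be the expectation in the site-dependent field $g$. For every real field $g$, every field $g'\ge0$ and every site $x$,
$$
\langle\si_x\rangle_{g+g'}-\langle\si_x\rangle_{g-g'}\le\langle\si_x\rangle_{g'}-\langle\si_x\rangle_{-g'} .
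$$
\end{enumerate}
\end{proposition}

Let $m_I$ be the average spin in an interval $I$, and let $h=0$. The measure $\gamma_I(\cdot|+)$ dominates the ergodic measure $\mu^+$, and its mean of $m_I$ tends to $M$ as $|I|\to\infty$. By monotonicity it follows that, for each $\eta>0$,
\begin{equation}\label{lln}
\gamma_\La\big(|m_I-M|>\eta\,\big|+\big)\to0,\qquad \gamma_\La\big(|m_I|>M+\eta\,\big|\,\xi\big)\to0
\end{equation}
as $|I|\to\infty$, uniformly in $\La\supset I$ and $\xi$.

\section{Decimation with Arbitrary Spacing}

\subsection{Set-up and Main Result}

For an integer $b\ge2$ the {\em decimation} $T_b$ is defined by $(T_b\si)_i=\si_{bi}$. We identify the image $T_b\mu$ of a measure $\mu$ with the marginal of $\mu$ on $b\Z$.

\begin{theorem}\label{main}:\\
Let $1<\alpha\le2$. There are numbers $\beta_c<\beta_b^-\le\beta_b^+<\infty$, $b\ge2$, with
$$
\beta_2^-=\beta_2^+=2^\alpha\beta_c\qquad\mbox{and}\qquad\lim_{b\to\infty}\beta_b^+=\beta_c,
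$$
such that the following holds for every Gibbs measure $\mu$ of the Dyson model with parameters $(\beta,h)$.
\begin{enumerate}
\item If $\beta<\beta_b^-$, then $T_b\mu$ is Gibbsian, for every $h\in\mathbb R$.
\item If $\beta>\beta_b^+$, there is $h_0=h_0(\alpha,\beta,b)>0$ such that $T_b\mu$ is not Gibbsian when $|h|\le h_0$.
\item If $\beta=2^\alpha\beta_c$ and $h=0$, then $T_2\mu$ is Gibbsian for $\alpha<2$ and non-Gibbsian for $\alpha=2$.
\end{enumerate}
In particular, for $h=0$ the measures $T_b\mu$, $b\ge2$, are all Gibbsian if and only if $\beta\le\beta_c$.
\end{theorem}

Let $S=\Z\setminus b\Z$. If the spins on $b\Z$ are frozen to $\om$, the spins on $S$ form the {\em hidden system}. It is a ferromagnet with couplings $J$ in the field
$$
g_x(\om)=h+\sum_{y\in b\Z}J(|x-y|)\,\om_y,\qquad x\in S .
$$
Its maximal and minimal Gibbs measures are denoted by $\mu^{\pm,\om}$, and we call $\om$ {\em regular} if they coincide. The alternating configuration is $\alt_{bi}=(-1)^i$.

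\medskip\noindent{\bf Outline of the proof:}\\
Gibbsianness amounts to the regularity of all $\om$ (Lemma \ref{crit}). By the Ding-Song-Sun inequality no constraint is worse than one which exerts no field, and this gives the Gibbsian half. For the other half we use that $\alt$ is symmetric about each frozen site, so that the hidden system is reflection positive. Lemma \ref{ren} shows that if domain walls have a small chessboard weight at one scale, they have a small weight at all larger scales. It also applies to a family of constraints with extra minus spins. These can be tuned to compensate a weak field, which produces a non-regular $\om$ (Section \ref{sechidden}). Finally we check the estimate at the first scale (Section \ref{secverif}).

\medskip
The first lemma is a version of the criteria of \cite{VEFS,FP}. Put $h_b=\min_{x\in S}\sum_{y\in b\Z}J(|x-y|)>0$.

\begin{lemma}\label{crit}:\\
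If every $\om$ is regular, $T_b\mu$ is Gibbsian. If $|h|<h_b$, every non-regular $\om$ is bad for $T_b\mu$.
\end{lemma}

\begin{pf}{Proof of Lemma \ref{crit}}
Let $\nu=T_b\mu$, a measure of full support, and $I_R=[-R,R]$. For finite $\La\subset b\Z$ consider the monotone limits
$$
\Gamma^\pm_\La(\cdot|\om)=\lim_{R\to\infty}\gamma_{(S\cup\La)\cap I_R}\big(\cdot\,|\,\om_{I_R}\pm_{I_R^c}\big).
$$
For $\La=\emptyset$ these are Gibbs measures of the hidden system which bound all others, so they equal $\mu^{\pm,\om}$. Changing or releasing finitely many frozen spins multiplies the weights by a continuous, strictly positive function. Hence regularity is insensitive to finite changes of $\om$, and $\Gamma^+_\La(\cdot|\om)=\Gamma^-_\La(\cdot|\om)$ for regular $\om$.

Let $f$ be an increasing function of $\si_\La$. The functions $\Gamma_\La^-f\le\Gamma_\La^+f$ are increasing in $\om$. The first is lower and the second upper semicontinuous, so both are continuous at regular points. The DLR equations in $(S\cup\La)\cap I_R$ give
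\begin{equation}\label{sandwich}
\Gamma^-_\La f\le\nu[f\,|\,\om_{b\Z\setminus\La}]\le\Gamma^+_\La f\qquad\nu\mbox{-a.s.}
\end{equation}
If all $\om$ are regular, we obtain strictly positive continuous versions of the conditional probabilities of $\nu$. By continuity and full support they are consistent everywhere. So $\nu$ is Gibbsian.

Now let $\om$ be non-regular, and put $u^\pm=\Gamma^\pm_{\{0\}}\si_0$. We may take $\om_0=-1$. The odds of $\si_0=+1$ under $\Gamma^\pm_{\{0\}}(\cdot|\om)$ are the $\mu^{\pm,\om}$-means of $\exp(2\beta h+2\beta\sum_{y\ne0}J(|y|)\si_y)$. This function increases strictly in each hidden spin, so $u^+(\om)>u^-(\om)$.

Let $\om^{n,\pm}$ equal $\om$ on $I_n$ and $\pm$ elsewhere. If $|h|<h_b$, these configurations are regular by Proposition \ref{known}(4). Given $\eps>0$, (\ref{sandwich}) shows that the conditional mean of $\si_0$ is a.s.\ at least $u^+(\om)-\eps$ on a neighbourhood of $\om^{n,+}$, and a.s.\ at most $u^-(\om)+\eps$ on a neighbourhood of $\om^{n,-}$. Since $\om^{n,\pm}\to\om$, no version is continuous at $\om$.
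\end{pf}

\subsection{Gibbsianness inside the Coexistence Region}

Define $\beta_b^-$ as the critical inverse temperature of the zero-field ferromagnet on $S$ with couplings $J$. For $b=2$ this is the Dyson model at inverse temperature $2^{-\alpha}\beta$, so $\beta_2^-=2^\alpha\beta_c$.

\begin{lemma}\label{gibbs}:\\
If the zero-field ferromagnet on $S$ has no spontaneous magnetisation at $\beta$, then every $\om$ is regular, for every $h$. Moreover $\beta_b^->\beta_c$.
\end{lemma}

\begin{pf}{Proof of Lemma \ref{gibbs}}
Apply Proposition \ref{known}(5) in $S\cap I_R$, with $g=\beta g(\om)$ and $g'_x=\beta\sum_{y\in S\setminus I_R}J(|x-y|)$, and let $R\to\infty$. It follows that $\mu^{+,\om}[\si_x]-\mu^{-,\om}[\si_x]$ is at most twice the zero-field magnetisation at $x$. Ordered measures with the same one-site means are equal, which proves the first claim.

For the second, enumerate $S$ increasingly as $(x_i)_{i\in\Z}$. With $r=|i-j|$ we have $|x_i-x_j|\ge r$, and $|x_i-x_j|\ge(1+\frac1{2b})r$ if $r\ge b$. So there is $c>0$ such that, for all small $\eps>0$,
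$$
\Delta_{ij}:=(\beta_c-\eps)J(r)-(\beta_c+\eps)J(|x_i-x_j|)
$$
is at least $-2\eps$ for $r<b$, and at least $cJ(r)$ for $r\ge b$. Put $t=cJ(2b)/b$. To each pair $i<j<i+b$ attach the site $k=i+2b$ and the factor
$$
\exp(t\si_i\si_k+t\si_j\si_k-2\eps\si_i\si_j)\ \propto\ 1-qp^2+p(1-q)(\si_i+\si_j)\si_k+(p^2-q)\si_i\si_j,
$$
where $p=\tanh t$ and $q=\tanh2\eps$. For small $\eps$ all its coefficients are nonnegative. Each pair at distance at least $b$ occurs in fewer than $b$ such factors. Hence $F=\exp\sum\Delta_{ij}\si_i\si_j$ is a product of these factors and of ferromagnetic ones.

In a finite volume with plus boundary condition, $F$ is therefore a nonnegative combination of spin products, and Griffiths' inequality gives $\langle\si_iF\rangle\ge\langle\si_i\rangle\langle F\rangle$. So the magnetisation on $S$ at $\beta_c+\eps$ is at most $M(\beta_c-\eps)=0$.
\end{pf}

\subsection{Chessboard Norms}

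We put reflection positivity through sites \cite{FILS} in a form which allows blocks of unequal lengths. A {\em word} of length $|w|=L$ is a spin configuration $w=(w_0,\dots,w_L)$. Its magnetisation and its weight are
$$
m(w)=\frac1{L}\sum_{x=0}^{L-1}\frac{w_x+w_{x+1}}2,\qquad
W(w)=\exp\Big(\beta\sum_{x<y}J(y-x)w_xw_y+\beta hL\,m(w)\Big),
$$
with $W=1$ if $L=0$. The mirror image of $w$ is $\bar w$. If the last spin of $u$ equals the first spin of $v$, the product $uv$ is obtained by identifying these two sites. Otherwise it is undefined and has weight zero. Since $\sum_r\min(r,L)J(r)=o(L)$, inserting a word $t$ into $uv$ gives
\begin{equation}\label{cut}
\log W(utv)=\log W(uv)+\log W(t)+o(|t|),
\end{equation}
uniformly in $u,t,v$ and $h$.

All sets of words below consist of words of one length. For such sets, $EF$ is the set of all defined products, $Z(E)=\sum_{w\in E}W(w)$, and
$$
\|E\|=\lim_{n\to\infty}Z\big((\bar EE)^n\big)^{1/2n}.
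$$

\begin{lemma}\label{norm}:\\
The limit exists and is increasing in $E$. Moreover
$$
\|E\cup F\|\le\|E\|+\|F\|,\quad\|EF\|\le\|E\|\|F\|,\quad\|\bar E\|=\|E\|,\quad\|E\bar E\|=\|E\|^2,
$$
and $\|E^k\|=\|E\|^k$ if $\bar E=E$.
\end{lemma}

\begin{pf}{Proof of Lemma \ref{norm}}
Consider the kernel
$$
\langle u,v\rangle=W(\bar uv)={\bf 1}_{u_0=v_0}W(u)W(v)\exp\Big(\beta\sum_{x,y\ge1}J(x+y)u_xv_y\Big).
$$
As $J(r)=\Gamma(\alpha)^{-1}\int_0^\infty t^{\alpha-1}e^{-tr}dt$, the exponent is a positive semi-definite kernel. By Schur's theorem so is $\langle\cdot,\cdot\rangle$, and we extend it to the linear span of all words. The operator $Q_Ev=\sum_{w\in E}wv$ has adjoint $Q_{\bar E}$. Iterating the Cauchy-Schwarz inequality gives
$$
\langle Q_Ev,Q_Ev\rangle\le\langle v,v\rangle^{1-2^{-n}}\big\langle v,(Q_{\bar E}Q_E)^{2^n}v\big\rangle^{2^{-n}},
$$
and the last bracket is at most $C_vZ((\bar EE)^{2^n})$. Conversely, $Z((\bar EE)^n)=\langle{\bf 1},(Q_E^*Q_E)^n{\bf 1}\rangle$, where ${\bf 1}$ is the sum of the two words of length zero. Thus $Q_E$ is bounded, the limit exists by the spectral theorem, and $\|E\|$ is the operator norm of $Q_E$. Monotonicity is clear from the definition. The rest follows because $Q_{EF}=Q_EQ_F$ and $Q$ is additive on disjoint unions.
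\end{pf}

We use three sets of words, each equal to its mirror image.
\begin{itemize}
\item $\pe$ is the set of all words of length 1. Its powers describe the unconstrained chain.
\item $\pa$ is the set of words of length $2b$ with $(w_0,w_b,w_{2b})=(+,-,+)$. Its powers describe the constraint $\alt$.
\item $\pd$ is the set of words of length $4b$ with $(w_0,w_b,\dots,w_{4b})=(+,-,-,-,+)$. It is $\pa^2$ with one frozen spin reversed.
\end{itemize}
A {\em pattern} is a power of $\pe$, or a product of copies of $\pa$ and $\pd$.

Let $E$ be a subset of a pattern $X$, and put $z(E)=\|E\|/\|X\|$. This is continuous in $(\beta,h)$. Up to a factor $e^{o(n)}$, the number $z(E)^{2n}$ is the Gibbs probability, in the system $(\bar XX)^n$, that all $2n$ copies of $E$ occur. This holds for any boundary condition, since boundary terms are $o(n)$. Conditioning on the outside of one copy at a time, we get
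\begin{equation}\label{prob}
z(E)\le\sup_\xi\gamma_\La(E\,|\,\xi),
\end{equation}
where $\La$ is the set of non-frozen interior sites of $X$, and $\xi$ agrees with the frozen spins of $X$.

For patterns $U,V$ and $\theta>0$, the {\em defect} $D_\theta(U,V)$ is the set of $uv\in UV$ for which neither $m(u),m(v)\ge\theta$ nor $m(u),m(v)\le-\theta$ holds. We write $z_\theta(U,V)=z(D_\theta(U,V))$. For $p\in\{\pe,\pa\}$ we put
$$
\zeta^p_\theta(\ell,q)=\max\big\{z_\theta(U,V):\ U,V\mbox{ powers of $p$ with lengths in }[\ell,q\ell]\big\}.
$$

\subsection{Propagation of Order to Large Scales}

The recursion in the next proof has the form of the one found by Duminil-Copin, Garban and Tassion \cite{DGT} for long-range percolation and random-cluster models. Their percolation estimates do not apply in a field of varying sign, and we use chessboard norms in their place. Call $(A,\theta,\theta_0)$ {\em admissible} if $0<\theta<\theta_0\le1$ and $2A\theta^2>1$.

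\begin{lemma}\label{ren}:\\
For each admissible triple there are $\eps_*,z_*>0$, $N_*$, and numbers $\eta_N\le1$ tending to zero, all depending only on the triple, with the following property. Let $N\ge N_*$, $\beta\ell^{2-\alpha}\ge A$ and $h\in\mathbb R$. Let $X_1\cdots X_{2^{N+1}}$ be a pattern whose factors are patterns with lengths in $[\ell,8\ell]$. For $n\le N$, call $X_{(i-1)2^n+1}\cdots X_{i2^n}$ a block of generation $n$. Assume that
\begin{itemize}
\item[(a)] $\|U\|\|V\|\le e^{\eps_*}\|UV\|$ for all adjacent blocks $U,V$ of the same generation;
\item[(b)] $z_0:=\max_iz_{\theta_0}(X_i,X_{i+1})\le z_*$.
\end{itemize}
Then the two blocks $U,V$ of generation $N$ satisfy $z_\theta(U,V)\le\eta_Nz_0$.
\end{lemma}

\begin{pf}{Proof of Lemma \ref{ren}}
Constants $C$ depend only on the triple. Choose $\delta\in(0,\frac12)$ with $2A\theta^2(1-\delta)\ge1+2\delta$, and put $\eps_*=(\delta\log2)/5$.

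{\em Step 1: one change of scale.} Let $K=2^j\ge4$. Let $U,V$ be adjacent blocks of one generation, and write $UV=Y_1\cdots Y_{2K}$ in terms of the blocks $j$ generations below. Their lengths lie in $[L,8L]$ for some $L\ge\ell$. Let $\vartheta'=\vartheta-48K^{-\delta}\ge\theta$, $\vartheta\le1$, and $z=\max_iz_\vartheta(Y_i,Y_{i+1})$. We claim that
\begin{equation}\label{rec}
z_{\vartheta'}(U,V)\le CK^{-\delta}z+2K^3z^2 .
\end{equation}

One or two disjoint pairs $Y_iY_{i+1}$ cut $UV$ into at most five consecutive pieces, these pairs included. We have
\begin{equation}\label{pieces}
\prod\|\mbox{piece}\|\le K^\delta\|UV\| .
\end{equation}
Indeed, halve $UV$, and go on halving every block which strictly contains one of the at most four chosen $Y$'s. This takes at most $4j+1$ steps, and each costs a factor $e^{\eps_*}$ by (a). The pieces are products of the resulting blocks, so submultiplicativity gives (\ref{pieces}).

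Given a word in $UV$, call $i$ {\em broken} if $D_\vartheta(Y_i,Y_{i+1})$ occurs. By (\ref{pieces}), the words with two broken indices at distance at least 2 contribute at most $2K^{2+\delta}z^2$ to (\ref{rec}). Words without broken indices are not in $D_{\vartheta'}(U,V)$.

For any other word let $i$ be the first broken index, and consider the two groups $Y_1,\dots,Y_{i-1}$ and $Y_{i+2},\dots,Y_{2K}$. In a group of at least two blocks, either all have $m\ge\vartheta$ or all have $m\le-\vartheta$. Suppose that one group has fewer than $K^{1-\delta}$ blocks, or that the two signs agree. Then all but $3K^{1-\delta}$ blocks have a common sign. The exceptional ones fill a fraction at most $24K^{-\delta}$ of $U$ and of $V$, so the word is not in $D_{\vartheta'}(U,V)$.

What remains is covered by at most $4K$ {\em walls} $E=E_1E_2E_3$. Here $E_2=D_\vartheta(Y_i,Y_{i+1})$, while $E_1$ and $E_3$ prescribe opposite signs to the two groups, each of which has at least $K^{1-\delta}$ blocks. By (\ref{pieces}), the claim follows from
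\begin{equation}\label{wall}
\|E\|\le CK^{-1-2\delta}\|E_1\|\|E_2\|\|E_3\| .
\end{equation}

{\em Step 2: the cost of a wall.} Put $G(r)=A\int_0^{1/L}te^{-tr}dt$. Then
$$
\sum_{r\ge1}G(r)\le A/L,\qquad|G'(r)|\le2Ar^{-3},\qquad G(r)\ge Ar^{-2}-CLr^{-3}.
$$
Since $\Gamma(\alpha)\le1$ and $\beta L^{2-\alpha}\ge A$, both $G$ and $\beta J-G$ are Laplace transforms of positive measures. Consider labelled words, in which each site also carries a label $\tau_x=\pm1$. In a product, labels must match as well as spins. Put $\tilde w_x=\tau_xw_x$, and use the pair interaction $(\beta J-G)w_xw_y+G\tilde w_x\tilde w_y$. The weight is then
$$
\widetilde W=We^{\Delta},\qquad\Delta=2\sum_{x<y,\ \tau_x\ne\tau_y}G(y-x)\tilde w_x\tilde w_y .
$$
Lemma \ref{norm} holds, with the same proof, for the corresponding norm $\|\cdot\|_\sim$.

Label the sites of $E_1$ by its sign, and all later sites of $E$ by the opposite sign. Constant labels give $\Delta=0$, so $\|E_1\|_\sim=\|E_1\|$ and $\|E_3\|_\sim=\|E_3\|$. The length of $E_2$ is at most $16L$, so $\|E_2\|_\sim\le C\|E_2\|$. Therefore $\|E\|_\sim\le C\|E_1\|\|E_2\|\|E_3\|$.

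Next we bound $\Delta$ from below on $(\bar EE)^n$. Share each junction site equally between its two blocks. The terms involving copies of $E_2$, or the two extreme sites, contribute at least $-Cn$. All other blocks have $m(\tilde w)\ge\theta$. By the bound on $G'$, two of them, $Y$ and $Y'$, with opposite labels and with $k$ blocks in between, contribute at least
$$
2\theta^2\int_Y\int_{Y'}G(|y-x|)\,dx\,dy-Ck^{-3}.
$$
Each such pair is separated by a copy of $E_2$, and for given $k$ one copy separates at most $k$ pairs. So the errors add up to at most $Cn$. The integrals are positive, and we keep only those within a single copy of $E$. There the two groups have length at least $K^{1-\delta}L$ and distance at most $16L$, so the integrals add up to at least $A(1-\delta)\log K-C$. Hence $\Delta\ge2n\big((1+2\delta)\log K-C\big)$. This gives $\|E\|\le CK^{-1-2\delta}\|E\|_\sim$, and (\ref{wall}) follows.

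{\em Step 3: iteration.} Fix $j_*\ge2$ with $C2^{-\delta j_*}\le\frac1{16}$, for the constant in (\ref{rec}), and with $48\sum_{j\ge j_*}2^{-\delta j}\le\theta_0-\theta$. Put $z_*=8^{-j_*-4}$. Every large $N$ can be written as $j_0+\dots+j_{r-1}$ with $j_*+n\le j_n\le j_*+n+2$, and $r\to\infty$ with $N$. Let $\theta_{n+1}=\theta_n-48\cdot2^{-\delta j_n}$, so that $\theta_n\ge\theta$. Let $z_n$ be the maximum of $z_{\theta_n}$ over adjacent blocks of generation $j_0+\dots+j_{n-1}$. If $z_n\le8^{-n}z_0$, then (\ref{rec}) gives
$$
z_{n+1}\le\Big(\frac1{16}+2\cdot8^{j_*+2}z_*\Big)z_n\le\frac{z_n}8 .
$$
The lemma follows with $\eta_N=8^{-r}$.
\end{pf}

\begin{corollary}\label{per}:\\
Let $p\in\{\pe,\pa\}$ and $q\in\{2,4\}$, and let $\ell$ be a multiple of the length of $p$. Let $(A,\theta,\theta_0)$ be admissible, with $\beta\ell^{2-\alpha}\ge A$ and $\zeta^p_{\theta_0}(\ell,2q)\le z_*$. If $N\ge N_*$ and $2^N\ell\le\ell'<2^{N+1}\ell$, then
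$$
\zeta^p_\theta(\ell',q)\le\eta_N\,\zeta^p_{\theta_0}(\ell,2q).
$$
\end{corollary}

Indeed, a power of $p$ with length in $[\ell',q\ell']$ is a product of $2^N$ powers with lengths in $[\ell,2q\ell]$, and (a) holds because $\|p^k\|=\|p\|^k$.

\begin{definition}[Finite-size condition]:\\
The pair $(\beta,b)$ satisfies condition {\rm (F)} if there are an admissible triple and $\ell\in2b\N$ such that $\beta\ell^{2-\alpha}\ge A$ and, at $h=0$,
$$
\zeta^\pa_{\theta_0}(\ell,4)<z_*(A,\theta,\theta_0).
$$
\end{definition}

\subsection{A Hidden Phase Transition in Zero or Weak Field}\label{sechidden}

We shall compensate a field $h>0$ by sparse copies of $\pd$. Adding one such copy changes the norms by a factor of order one, which is too much for hypothesis (a). We change the distances between the copies instead. The next lemma shows that this has an almost constant effect. Its proof follows the idea of Kesten's ratio limit theorem for self-avoiding walks \cite{Kes}.

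\begin{lemma}\label{ratio}:\\
Fix $\beta$, $b$ and $\eps>0$. For all large $k$, all $|h|\le1$, and all (possibly empty) products $P,Q$ of copies of $\pa$ and $\pd$,
$$
e^{-\eps}\le\frac{\|P\pa^{k+1}Q\|}{\|\pa\|\,\|P\pa^kQ\|}\le e^\eps .
$$
\end{lemma}

\begin{pf}{Proof of Lemma \ref{ratio}}
Let $u$ end and $v$ begin with a plus spin. Put $Z_k=Z(u\pa^kv)$ and $\phi_k=Z_{k+1}/Z_k$. All estimates below are uniform in $u$, $v$ and $|h|\le1$. It suffices to prove $\phi_k\to\|\pa\|$, since this can be applied to each of the $2n$ copies in the definition of the norm. By (\ref{cut}), $Z(\pa^n)=\|\pa\|^ne^{o(n)}$, and then
\begin{equation}\label{growth}
Z_{k+n}/Z_k=\|\pa\|^ne^{o(n)}\qquad\mbox{uniformly in }k.
\end{equation}

For $w\in u\pa^kv$ and $1\le i\le k$, let $F_i(w)=\sum_{t\in\pa}W(w^{i,t})/W(w)$, where $w^{i,t}$ is $w$ with $t$ inserted after the $i$-th factor $\pa$. The $F_i$ are bounded above and below by positive constants. If $\langle\cdot\rangle$ is the average over $u\pa^kv$ with weights $W$, then $\langle F_i\rangle=\phi_k$.

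The effects on $\log W$ of two insertions at distance $r_0$ add up, except for pairs of sites lying on opposite sides of the stretch between them. These pairs give an error of at most
$$
C\sum_{r\ge r_0}\Big(J(r)+r\big(J(r)-J(r+4b)\big)\Big),
$$
which tends to zero as $r_0\to\infty$. Hence $Z_{k+2}/Z_k=\langle F_iF_j\rangle+o(1)$ as $|i-j|\to\infty$. Averaging over $i$ and $j$, we find as $k\to\infty$
$$
\phi_k\phi_{k+1}=\Big\langle\Big(\frac1k\sum_iF_i\Big)^2\Big\rangle+o(1)\ge\phi_k^2+o(1).
$$
So $\phi_{k+1}\ge\phi_k-o(1)$. For fixed $n$ this yields $Z_k/Z_{k-n}-o(1)\le\phi_k^n\le Z_{k+n}/Z_k+o(1)$. Now use (\ref{growth}), letting first $k$ and then $n$ tend to infinity.
\end{pf}

\begin{proposition}\label{hidden}:\\
If $(\beta,b)$ satisfies {\rm (F)}, there is $h_0\in(0,h_b)$ such that for each $|h|\le h_0$ some $\om$ is not regular.
\end{proposition}

\begin{pf}{Proof of Proposition \ref{hidden}}
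By symmetry we may take $h\ge0$. The strict inequality in (F) persists for $h\le h_1$, for some $h_1\in(0,1]$. By Corollary \ref{per}, $\zeta_\theta^\pa(\ell',2)\to0$ as $\ell'\to\infty$, uniformly in these $h$.

{\em Step 1: a chain of ordered patterns.} Fix $\theta''<\theta'<\theta$ such that $(A,\theta'',\theta')$ is admissible. From now on the constants of Lemma \ref{ren} refer to this triple. The pattern $B_k=\pa^k\pd\,\pa^k$ is symmetric, and it differs from $\pa^{2k+2}$ in one frozen spin. Reversing this spin changes $W$ by a bounded factor and $m$ by $O(1/k)$. So, for $k',k''\in\{k,k+1\}$ and $k\to\infty$,
$$
z_{\theta'}(B_{k'},B_{k''})\le Cz_\theta(\pa^{2k'+2},\pa^{2k''+2})\to0 .
$$
Choose $k_0$ such that, for $k\ge k_0$ and $h\le h_1$, the left side is at most $z_*$, the length of $B_k$ is at least $\ell$, and Lemma \ref{ratio} holds with $\eps=\eps_*/4$. Call it a {\em move} to replace one factor $B_k$ by $B_{k+1}$. A move multiplies the norm of a pattern by $\|\pa\|^2$, up to a factor $e^{\pm\eps_*/2}$.

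For $k\ge k_0$ and $0\le j\le2^n$ define
$$
P_{0,0}=B_k,\qquad P_{0,1}=B_{k+1},\qquad P_{n,j}=P_{n-1,\lceil j/2\rceil}\,\overline{P_{n-1,\lfloor j/2\rfloor}}\quad(n\ge1).
$$
By induction, $P_{n,j+1}$ arises from $P_{n,j}$ by one move, $P_{n,0}=B_k^{2^n}$, and $P_{n,2^n}=B_{k+1}^{2^n}$. The blocks of generation $n$ in $P_{N+1,j}$ are alternately of the form $P_{n,i}$ and $\overline{P_{n,i}}$, where $i$ is $j/2^{N+1-n}$ rounded up or down. So if $U,V$ are adjacent, $V$ equals $\bar U$ up to one move. Comparing $V$ with $\bar U$ and $UV$ with $U\bar U$, and using $\|U\bar U\|=\|U\|^2$, we obtain (a). Lemma \ref{ren} now gives
\begin{equation}\label{gap}
z\big(\{w\in X:|m(w)|<\theta''\}\big)\le\eta_N
\end{equation}
for every $X=P_{N+1,j}$. For fixed $N$, letting $j$ and then $k$ increase, these patterns form a chain. It starts at $B_{k_0}^{2^{N+1}}$, proceeds by single moves, and visits every $B_k^{2^{N+1}}$ with $k\ge k_0$.

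{\em Step 2: the two ends of the chain.} At $h=0$, a spin flip combined with a shift by $b$ exchanges $\mu^{+,\alt}$ and $\mu^{-,\alt}$. Their mean magnetisations per site are therefore $m_{\rm alt}\ge0$ and $-m_{\rm alt}$. Let $\om^*$ be the periodic constraint given by repeating $B_{k_0}$. It arises from $\alt$ by turning a periodic set of plus spins into minus spins, so
$$
v:=\min_{x\in S}\big(g_x(\alt)-g_x(\om^*)\big)>0 .
$$
Put $h_0=\min(h_1,v,h_b/2)$, and let $0\le h\le h_0$. By monotonicity in the field, the mean magnetisation per site of $\mu^{-,\om^*}$ is at most $-m_{\rm alt}\le0$, and that of $\mu^{+,\alt}$ is at least $m_{\rm alt}\ge0$. Here the frozen spins are included in the averages.

{\em Step 3: contradiction with regularity.} Suppose that every $\om$ is regular at this $h$, and fix $\delta>0$. Let $\varphi^\pm_x(\om)$ be the mean of $\si_x$ when the frozen spins in $[x-R,x+R]$ are given by $\om$ and all spins outside this interval are $\pm$. By Dini's theorem and periodicity, there is $R$ such that $\varphi^+_x-\varphi^-_x\le\delta$ for all $x$ and $\om$. Every mean of $\si_x$ with these frozen spins lies in $[\varphi_x^-,\varphi_x^+]$, whatever is prescribed outside $[x-R,x+R]$.

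Let $\bar m(X)$ be the mean of $m$ in $X$ with plus boundary condition, and let $N$ be large. A move changes the $R$-neighbourhoods of a bounded number of sites, so it changes $\bar m$ by at most $2\delta$. By Step 2, $\bar m\le2\delta$ at the start of the chain, and $\bar m(B_k^{2^{N+1}})\ge-2\delta$ for large $k$. So some $X$ in the chain has $|\bar m(X)|\le2\delta$.

Under any boundary condition, the mean of $m$ in this $X$ is at most $4\delta$ in absolute value. Away from the ends of $X$, spins at distance greater than $R$ have covariance at most $\delta$, so the variance of $m$ is at most $2\delta$. By (\ref{prob}),
$$
z\big(\{w\in X:|m(w)|\ge\theta''\}\big)\le(16\delta^2+2\delta)/\theta''^2 .
$$
For small $\delta$ and large $N$, this and (\ref{gap}) give $z(X)<1$, which is absurd.
\end{pf}

\subsection{Verification of the Finite-Size Condition}\label{secverif}

In this subsection $h=0$. The main task is to show that defects of the unconstrained chain have a small norm at every $\beta>\beta_c$. For $\alpha=2$ we first exclude macroscopic droplets under arbitrary boundary conditions. The proof combines the two-replica clusters of \cite{CMR}, the random colouring of clusters of \cite{BGJ}, and a search for points not covered by any edge, in the spirit of \cite{AN}.

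\begin{lemma}\label{drop}:\\
Let $\alpha=2$, $M=M(\beta)>0$ and $0<\rho\le\rho_0:=e^{-4\beta}\log2/(2\cdot48^2)$. Fix $K$. Let $I_1<I_2<I_3$ be disjoint intervals of $s$ sites each, inside an interval $\La$ of at most $Ks$ sites. Then, uniformly in these intervals and in $\xi$,
$$
\gamma_\La\big(m_{I_1}\ge M-\rho,\ m_{I_2}\le0,\ m_{I_3}\ge M-\rho\,\big|\,\xi\big)\to0\qquad\mbox{as }s\to\infty .
$$
\end{lemma}

\begin{pf}{Proof of Lemma \ref{drop}}
Take independent $\si\sim\gamma_\La(\cdot|\xi)$ and $\si'\sim\gamma_\La(\cdot|+)$. Put $\pi=(\si'+\si)/2$ and $\tau=(\si'-\si)/2$. Given $\pi$, the variables $\tau$ form a zero-field Ising model on $\{\pi=0\}$, with couplings $2\beta J$ and with $\tau=+1$ on $\{\pi=0\}\setminus\La$. We use its random-cluster representation: each pair $\{u,v\}$ which meets $\La$ and has $\tau_u=\tau_v\ne0$ is opened with probability $1-e^{-4\beta J(|u-v|)}$.

Let $\mathcal C$ be the union of the clusters in $\{\pi=0\}$ which meet $\La^c$. Given $\pi$ and the edges, the other clusters carry independent symmetric signs. Fix a small $\delta>0$ and put $R=\lceil\delta s\rceil$. Say that $I_i$ is {\em spanned} if each $x\in I_i$ is covered by an open edge $\{u,v\}\subset\mathcal C$, in the sense that $u\le x<v\le u+R$.

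{\em Step 1: a droplet forces spanning.} Reversing the signs of all clusters outside $\mathcal C$ exchanges $\si$ and $\si'$ off $\mathcal C$. So, by (\ref{lln}),
\begin{equation}\label{swap}
\PP\big(m_{I_2}(\si)\le0,\ \mathcal C\cap I_2=\emptyset\big)\le\PP\big(m_{I_2}(\si')\le0\big)\to0 .
\end{equation}
Let $\mathcal H$ be the event that $m_{I_2}(\si)\le0$ and that neither $I_1$ nor $I_3$ is spanned. Given $\si$ and $\si'$, the edges are independent and $\mathcal H$ is decreasing in them. With conditional probability at least $e^{-8\beta K/\delta}$, all edges longer than $R$ are closed. If this and $\mathcal H$ both occur, then $\mathcal C\cap I_2=\emptyset$. Harris' inequality and (\ref{swap}) give $\PP(\mathcal H)\to0$.

{\em Step 2: $\mathcal C$ is thin in the plus phase.} Let $I$ be $I_1$ or $I_3$. Suppose that $m_I(\pi)\ge M-\rho$ and $|\mathcal C\cap I|>2\rho s$. Then, with conditional probability at least $\frac12$ given $\pi$ and the edges, $m_I(\si')=m_I(\pi)+m_I(\tau)>M+\rho$. But $m_I(\si')\to M$ in probability. Therefore
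$$
\PP\big(m_I(\si)\ge M-\rho,\ |\mathcal C\cap I|>2\rho s\big)\to0 .
$$

{\em Step 3: a thin set rarely spans.} We show that, for small $\delta$ and large $s$,
\begin{equation}\label{thin}
\PP\big(I\mbox{ is spanned},\ |\mathcal C\cap I|\le2\rho s\big)\le64R/s .
\end{equation}
Mark each cluster outside $\mathcal C$ independently with probability $\rho$. Let $\mathcal R$ be the union of $\mathcal C$ and the marked clusters. On the event in (\ref{thin}), Markov's inequality gives $|\mathcal R\cap I|\le4\rho s$ with conditional probability at least $\frac12$. Now condition on $\pi$ and on such a set $\mathcal R$. The edges inside $\mathcal R$ then form a random-cluster model, wired on $\La^c$, with cluster weight $2\rho<1$. Given all other edges, the odds that $\{u,v\}$ is open are at most
$$
c_{uv}=\frac{e^{4\beta}}{2\rho}\,|u-v|^{-2}.
$$
So these edges are dominated by independent ones, closed with probabilities $e^{-c_{uv}}$. We work with the independent edges in $\mathcal R$ of length at most $R$.

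Call $x\in I$ {\em sparse} if it is at distance more than $2R$ from the ends of $I$, and $|\mathcal R\cap[x-t,x+t]|\le48\rho t$ for all integers $1\le t\le2R$. In an interval violating this bound, $\mathcal R$ has density more than $16\rho$. The union of these intervals has a subcover of multiplicity at most two, so it has at most $2\cdot4\rho s/(16\rho)=s/2$ sites. Hence the number $n$ of sparse points is at least $s/4$.

Let $U_x$ be the event that no open edge covers $x$. For sparse $x\le y$ put $d=y-x+1$. We have $\PP(U_x\cap U_y)=\PP(U_x)\PP(U_y)e^{c(x,y)}$, where $c(x,y)$ is the sum of $c_{uv}$ over the edges covering both points. It vanishes for $d>R$. For $d\le R$, the edges with length in $(2^{k-1},2^k]$ have both ends in $[x-2^k,x+2^k]$, so they contribute at most
$$
\tfrac12\,(48\rho2^k)^2\cdot\frac{e^{4\beta}}{2\rho}\,4^{1-k}\le\tfrac12\log2 .
$$
Only the $k$ with $d\le2^k<2R$ occur, so $e^{c(x,y)}\le2\sqrt{R/d}$. Thus $\sum_{x\ {\rm sparse}}{\bf 1}_{U_x}/\PP(U_x)$ has mean $n$ and variance at most $4n\sum_{d\le R}\sqrt{R/d}\le8Rn$. It vanishes with probability at most $8R/n\le32R/s$. This proves (\ref{thin}).

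By the three steps, the upper limit of the probability in the lemma is at most $128\delta$, and $\delta$ is arbitrary.
\end{pf}

\begin{proposition}\label{free}:\\
Let $\beta>\beta_c$ and $0<\theta<M(\beta)$. Then $\zeta^\pe_\theta(\ell,8)\to0$ as $\ell\to\infty$. For $b=2$, at inverse temperature $2^\alpha\beta$, also $\zeta^\pa_{\theta/2}(\ell,8)\to0$.
\end{proposition}

\begin{pf}{Proof of Proposition \ref{free}}
Let $U,V$ be powers of $\pe$ with lengths in $[\ell,8\ell]$, and $X=UV$. Let $I_1,\dots,I_k$ be disjoint intervals of $s$ interior sites of $X$. By (\ref{lln}) and (\ref{prob}), for each $\eta>0$,
\begin{equation}\label{upper}
z\big(|m_{I_i}|>M+\eta\big)\to0\qquad\mbox{as }s\to\infty .
\end{equation}
We claim that for each $\eta>0$ there is $c>0$, independent of $X$, $k$ and $s$, with
\begin{equation}\label{lower}
z\Big(\frac1k\sum_im_{I_i}^2\le M^2-2\eta\Big)\le\exp(-cks^{2-\alpha}).
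\end{equation}
By Proposition \ref{known}(3), choose $\beta'\in(\beta_c,\beta)$ with $M(\beta')^2\ge M^2-\eta$. Put $\lambda=\frac12(\beta-\beta')s^{2-\alpha}$. In the system $(\bar XX)^n$ with free boundary conditions, let $\Sigma$ be the sum of $m_I^2$ over the $2nk$ copies of the intervals. For $0\le t\le\lambda$, the measure $\langle\cdot\rangle_t$ tilted by $e^{-t\Sigma}$ is a ferromagnet with couplings at least $\beta'J$. Griffiths' inequality and Proposition \ref{known}(3) give $\langle\Sigma\rangle_t\ge2nk(M^2-\eta)-o(n)$. Hence
$$
\log\langle e^{-\lambda\Sigma}\rangle_0=-\int_0^\lambda\langle\Sigma\rangle_t\,dt\le-2nk\lambda(M^2-\eta)+o(n),
$$
and the exponential Chebyshev inequality proves (\ref{lower}).

{\em The case $\alpha<2$.} Use (\ref{lower}) with $k=1$ for the interior of $X$, and (\ref{upper}) for the interiors of $U$ and $V$. For any $\eta>0$ we find that, outside a set whose $z$ tends to zero, $|m(uv)|\ge M-\eta$ and $|m(u)|,|m(v)|\le M+\eta$. For small $\eta$ this forces $m(u)$ and $m(v)$ to have the same sign and modulus at least $M-17\eta\ge\theta$.

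{\em The case $\alpha=2$.} Take $\rho\le\rho_0$ with $M-\rho>\theta$. Let $K$ be large and $s=\lfloor\ell/K\rfloor$. Put as many disjoint intervals of $s$ sites as possible in the interiors of $U$ and $V$. For large $\ell$ their number $k$ lies in $[K,17K]$. Call such an interval {\em pure} if $|m_I|\ge M-\rho$. There is $\eps>0$, independent of $K$, such that $D_\theta(U,V)\subset E\cup F$. Here $E$ is the event that more than $\eps k$ intervals are not pure, and $F$ is the event that there are pure intervals of both signs.

If $E$ occurs and all $|m_{I_i}|\le M+\eta$, then
$$
\frac1k\sum_im_{I_i}^2\le(1-\eps)(M+\eta)^2+\eps(M-\rho)^2,
$$
which is less than $M^2$ for small $\eta$. So (\ref{upper}) and (\ref{lower}) give $\limsup_{\ell}z(E)\le e^{-cK}$, with $c>0$ independent of $K$. Every word in $F\bar F$ contains three pure intervals with signs $+,-,+$ or $-,+,-$, in this order. The number of triples is bounded in terms of $K$. So Lemma \ref{drop}, spin-flip symmetry and (\ref{prob}) give $z(F)^2=z(F\bar F)\to0$. Letting $K\to\infty$ proves the first assertion.

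For $b=2$ and $X$ a power of $\pa$, we may compute $z(\cdot)$ with the frozen spins continued alternately over all of $2\Z$. Their field then vanishes. At inverse temperature $2^\alpha\beta$, the hidden spins form the zero-field Dyson chain at $\beta$, and $m(w)$ is half their average. The argument above, with intervals of $s$ consecutive hidden sites, gives the second assertion.
\end{pf}

\begin{proposition}\label{fsc}:\\
Condition {\rm (F)} holds in each of the following cases.
\begin{enumerate}
\item $b=2$ and $\beta>2^\alpha\beta_c$.
\item $b\ge2$ is fixed and $\beta$ is large enough.
\item $\beta\ge\beta_1$ and $b\ge b_0(\beta_1)$, where $\beta_1>\beta_c$ is arbitrary.
\end{enumerate}
\end{proposition}

\begin{pf}{Proof of Proposition \ref{fsc}}
{\em Case 1.} Take $\theta<\theta_0<\frac12M(2^{-\alpha}\beta)$. If $\alpha<2$, take $A$ large. If $\alpha=2$, take $A=\beta$; the triple is admissible for $\theta$ close to its upper bound, by Proposition \ref{known}(2) at $\beta/4$. Proposition \ref{free} gives (F) for large $\ell$.

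{\em Case 2.} We may assume $b\ge3$. In the cell $\mathcal B=\{1,\dots,b-1\}$ the field of $\alt$ is
$$
g_x=\sum_{n\ge0}(-1)^n\big(J(x+nb)-J(b-x+nb)\big)=-g_{b-x}.
$$
In the other cells it is the same up to sign. For $x<b/2$ the brackets are positive and, by convexity, decreasing. So $0\le g_x<J(x)$ for these $x$, and every $\mathcal A\subset\mathcal B$ satisfies
$$
\Big|\sum_{x\in\mathcal A}g_x\Big|<\sum_{r=1}^{b-2}J(r).
$$

Suppose the spins in a cell are not constant. Start from two disagreeing neighbours, and enlarge this interval one site at a time until it fills the cell. When it reaches $r+1$ sites, the new spin disagrees with one of the first two, at distance at most $r$. So the couplings of the disagreeing pairs in the cell add up to at least $\sum_{r=1}^{b-2}J(r)$.

Relative to the state with all hidden spins plus, a non-constant cell therefore has strictly positive energy, counting its field and its internal couplings. A constant cell has energy zero, as $\sum_{\mathcal B}g_x=0$. Couplings between cells give nonnegative contributions, and at least $2J(2)$ for adjacent constant cells of opposite signs. If the hidden spins of a power of $\pa$ are constant, then $|m|=1-1/b\ge\frac12$. So each copy of $D_{1/2}$ costs an energy of at least some $c_b>0$, and $\zeta^\pa_{1/2}(2b,4)\le2^{16b}e^{-c_b\beta}$. For large $\beta$ this gives (F) with the triple $(9,\frac13,\frac12)$.

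{\em Case 3.} Freezing one spin divides a partition function by at most $2e^{2\beta\hat J}$. Therefore
\begin{equation}\label{pin}
\zeta^\pa_\theta(2b,4)\le\big(2e^{2\beta\hat J}\big)^{16}\,\zeta^\pe_\theta(2b,4).
\end{equation}
By compactness, it is enough to find for each $\beta_0\in(\beta_c,\infty]$ a neighbourhood on which (F) holds for all $b$ beyond a common bound.

Let $\beta_0<\infty$. Choose $\theta_2<\theta_1<\theta_0<M(\beta_0)$ and $A$ with $2A\theta_2^2>1$. If $\alpha=2$, Proposition \ref{known}(2) lets us also require $A<\beta_0$. By Proposition \ref{free} there is $\ell$ such that $\beta\ell^{2-\alpha}>A$ and $\zeta^\pe_{\theta_0}(\ell,8)<z_*(A,\theta_1,\theta_0)$ at $\beta_0$, and hence on a bounded neighbourhood of $\beta_0$. By Corollary \ref{per} and (\ref{pin}), $\zeta^\pa_{\theta_1}(2b,4)\to0$ as $b\to\infty$, uniformly there. This gives (F) with the triple $(A,\theta_2,\theta_1)$.

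Let $\beta_0=\infty$. Take $A=9$ and $(\theta_2,\theta_1,\theta_0)=(\frac14,\frac13,\frac12)$. A word in one of the defects defining $\zeta^\pe_{1/2}(\ell,8)$ has at most $17\ell$ sites, and at least $\ell/4$ spins of each sign. For $2\le d\le\ell$, some window of $d$ consecutive sites thus contains at least $d/72$ plus spins, and some window contains at least $d/72$ minus spins. Sliding from one to the other, we find a window with both properties. So the number $n(d)$ of disagreeing pairs at distance at most $d$ is at least $(d/72)^2$, and
$$
\sum_{x<y,\ w_x\ne w_y}J(y-x)\ge\frac34\sum_{k\ge0}4^{-k}n(2^k)\ge c\log\ell
$$
with an absolute constant $c>0$. Comparison with the all-plus word gives $\zeta^\pe_{1/2}(\ell,8)\le2^{17\ell}e^{-2c\beta\log\ell}$. Fix $\ell$ with $c\log\ell>16\hat J$. For all large $\beta$ we then have
$$
\big(2e^{2\beta\hat J}\big)^{16}\zeta^\pe_{1/2}(\ell,8)\le z_*(A,\theta_1,\theta_0).
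$$
By Corollary \ref{per} and (\ref{pin}), $\zeta^\pa_{\theta_1}(2b,4)\to0$ as $b\to\infty$, uniformly in these $\beta$. Again (F) follows.
\end{pf}

\begin{pf}{Proof of Theorem \ref{main}}
Part 1 and the inequality $\beta_b^->\beta_c$ follow from Lemmas \ref{crit} and \ref{gibbs}. Let $\beta_b^+$ be the infimum of the $\beta'$ such that (F) holds for all $\beta>\beta'$. Part 2 follows from Proposition \ref{hidden} and Lemma \ref{crit}. Together with part 1 it implies $\beta_b^-\le\beta_b^+$. Proposition \ref{fsc} shows that $\beta_2^+\le2^\alpha\beta_c=\beta_2^-$, that $\beta_b^+<\infty$, and that $\beta_b^+\to\beta_c$.

For part 3, let $b=2$ and $\beta=2^\alpha\beta_c$. The zero-field ferromagnet on $S$ is then the critical Dyson model. If $\alpha<2$ it has no magnetisation, so Lemmas \ref{crit} and \ref{gibbs} give Gibbsianness. If $\alpha=2$ its magnetisation is positive. For $h=0$ it is the hidden system of $\alt$, so $\alt$ is not regular, and it is bad by Lemma \ref{crit}.
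\end{pf}

\section{Related issues and comments}

For $b=2$ and $\beta_c<\beta<2^\alpha\beta_c$, the decimated plus and minus phases are distinct Gibbs measures for one and the same quasilocal specification. This confirms the expectation in \cite{ELN} about intermediate temperatures. At the threshold the answer depends on $\alpha$, because the hidden chain is critical there and its magnetisation jumps exactly when $\alpha=2$. At $\alpha=2$ we have used only the lower bound of \cite{ACCN} on this jump. The equality $2\beta_cM(\beta_c)^2=1$ is the subject of the recent preprint \cite{Bha}, which we do not use.

It was suggested in \cite{ELN} that spacings $b\ge3$ could be handled by contour methods, as the reflection positivity proof for the zero-field chain does not carry over to periodic fields. For the alternating constraint, however, the reflections through the frozen sites survive. Chessboard estimates have been applied to nearest-neighbour models in sign-changing periodic fields in \cite{GPY,JL}. The end of the proof of Proposition \ref{hidden} is a forbidden-gap argument, compare \cite{BK}, in which the parameter being varied is the constraint.

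Two questions remain open. For $b\ge3$ we do not locate the transition inside $[\beta_b^-,\beta_b^+]$, an interval which shrinks to $\beta_c$ as $b\to\infty$, and we do not know whether the Gibbsian temperatures form an interval. Also, our $h_0$ is not explicit, and we do not determine the full set of fields for which the decimated measure is non-Gibbsian.

\end{document}
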